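\documentclass[11pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.5cm]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}

\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\gt}{\mathfrak{g}}
\newcommand{\bt}{\mathfrak{b}}
\newcommand{\nt}{\mathfrak{n}}
\newcommand{\mt}{\mathfrak{m}}
\newcommand{\qt}{\mathfrak{q}}
\newcommand{\kt}{\mathfrak{k}}
\newcommand{\st}{\mathfrak{s}}
\newcommand{\at}{\mathfrak{a}}
\newcommand{\pt}{\mathfrak{p}}
\newcommand{\Bu}{\mathcal{B}}
\newcommand{\Au}{\mathcal{A}}
\newcommand{\Su}{\mathcal{S}}
\newcommand{\hgt}{\operatorname{ht}}
\newcommand{\ad}{\operatorname{ad}}
\newcommand{\Prim}{\operatorname{Prim}}
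\renewcommand{\labelenumi}{\textup{\roman{enumi})}}

\title{Centrally generated primitive ideals of $U(\mt)$\\ for all ad-nilpotent ideals $\mt$ of a Borel subalgebra}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $\bt$ be a Borel subalgebra of a complex semisimple Lie algebra, and let $\nt$ be its nilradical. Ignatyev, Penkov and Shevchenko determined, type by type, which primitive ideals of $U(\nt)$ are generated by central elements. We solve this problem for every ideal $\mt$ of $\bt$ contained in $\nt$, in particular for the nilradicals of all parabolic subalgebras. A primitive ideal of $U(\mt)$ is centrally generated exactly when no other primitive ideal has the same central character. Such ideals form an open set consisting of finitely many orbits of the Borel subgroup, and these orbits are indexed by explicit generalizations of the Kostant cascade. The proof is uniform and needs no computer. We also give a necessary and sufficient geometric condition for central generation that is valid for every nilpotent Lie algebra.
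\end{abstract}

\section{Introduction}

We work over $\C$, and all Lie algebras are finite-dimensional. Let $\qt$ be a nilpotent Lie algebra. The Dixmier map $f\mapsto J(f)$ identifies the coadjoint orbits in $\qt^*$ with the primitive ideals of the enveloping algebra $U(\qt)$. A primitive ideal $J$ is \emph{centrally generated} if it is generated by $J\cap Z(\qt)$, where $Z(\qt)$ is the center of $U(\qt)$. This holds for $J(f)$ when $f$ lies in a suitable dense open subset of $\qt^*$, see \cite[Theorem 2.19]{IPet}. The problem is to find all $f$ with this property.

Let $\gt$ be a semisimple Lie algebra with root system $\Phi$, simple roots $\Delta$ and Borel subalgebra $\bt$. Let $\nt$ be the nilradical of $\bt$, and let $\Bu\subset\Phi^+$ be the Kostant cascade. For $\qt=\nt$ the problem was solved by Ignatyev and Penkov in types $A$ and $C$ \cite{IPen}, by Ignatyev in types $B$ and $D$ \cite{Ign}, and by Ignatyev and Shevchenko in the remaining cases \cite[Theorems 5.1, 5.2]{IS}. The centrally generated primitive ideals of $U(\nt)$ are the ideals $J(f)$ for the \emph{Kostant forms} $f=\sum_{\beta\in\Bu}t_\beta e_\beta^*$, where $t_\beta\ne0$ for $\beta\notin\Delta$. The proofs use the known generators of the polynomial algebra $Z(\nt)$ and, in types $E_7$ and $E_8$, a computer search.

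In this paper $\nt$ is replaced by an arbitrary \emph{ad-nilpotent ideal}, that is, an ideal $\mt$ of $\bt$ contained in $\nt$. This class includes the nilradicals of all parabolic subalgebras. Their centers $Z(\mt)$ and generic orbits were studied by Joseph \cite{Jos} and Panyushev \cite{Pan2}; already in that case $Z(\mt)$ need not be a polynomial algebra.

Let $\Psi$ be the set of roots of $\mt$. We call $D=\{\gamma_1,\dots,\gamma_r\}\subset\Psi$ a \emph{cascade} in $\Psi$ if, for a suitable numbering, each $\gamma_k$ lies in
\[
\Psi_k=\{\delta\in\Psi\mid\delta\perp\gamma_1,\dots,\gamma_{k-1}\}
\]
and $\gamma_k+\delta\notin\Phi$ for all $\delta\in\Psi_k$. Let $d(D)$ be the number of ordered pairs of roots from $\Psi$ whose sum lies in $D$. We call $D$ \emph{regular} if $d(D)=d(\Bu\cap\Psi)$. Our main result, Theorem~\ref{th:main}, states that the following conditions on a primitive ideal $J$ of $U(\mt)$ are equivalent:
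\begin{enumerate}
\item $J$ is centrally generated;
\item no other primitive ideal has the same intersection with $Z(\mt)$;
\item $J$ is conjugate under $N=\exp\nt$ to $J\bigl(\sum_{\gamma\in D}\xi(\gamma)e_\gamma^*\bigr)$ for a regular cascade $D$ in $\Psi$ and a map $\xi\colon D\to\C^\times$.
\end{enumerate}
The pair $(D,\xi)$ is unique, and these ideals form an open set. For $\mt=\nt$ the forms in (iii) are the Kostant forms, so we recover the theorems of \cite{IPen,Ign,IS} without using them. For parabolic nilradicals the answer is also given by the nonvanishing of explicit central elements (Corollary~\ref{cor:par}). In type $A$ it says that the coadjoint orbit has maximal dimension (Corollary~\ref{cor:A}).

For an arbitrary nilpotent $\qt$ we prove that $J(f)$ is centrally generated if and only if the ideal of the orbit of $f$ in $S(\qt)$ is generated by invariants (Theorem~\ref{th:crit}). In this generality the centrally generated ideals need not form an open set (Example~\ref{ex:open}). We do not know whether (ii) implies (i) for every nilpotent Lie algebra.

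Several ingredients have earlier sources. When $\mt$ is abelian, every primitive ideal is centrally generated, and (iii) becomes Panyushev's classification of the orbits of the Borel subgroup in $\mt^*$ \cite[Section 3]{Pan1}. Lemma~\ref{lem:clean} is an elimination of the kind used there. Splitting off a Heisenberg algebra by quadratic elements, as in Proposition~\ref{prop:step}, is a classical device \cite[10.1]{Dix}, \cite{Jos}, applied to the highest root in \cite{Ign,IS}. The sufficiency part of Theorem~\ref{th:crit} should be compared with the sufficient condition of Ignatyev and Petukhov \cite[Proposition 2.18]{IPet}.

Section~\ref{sec:casc} introduces cascades and computes the dimensions of the associated orbits. Section~\ref{sec:cent} contains the general criterion. In Section~\ref{sec:sep} we show that an orbit determined by the values of the invariants comes from a unique cascade. In Section~\ref{sec:split} we trivialize the family of orbits near the form attached to a regular cascade. Section~\ref{sec:main} combines these results.

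\section{Cascades in an ad-nilpotent ideal}\label{sec:casc}

For a nilpotent Lie algebra $\qt$ and $f\in\qt^*$, we write $\Omega_f$ for the orbit of $f$ under $Q=\exp\qt$, and $\qt_f$ for the kernel of the form $f([\cdot,\cdot])$. The orbit is closed, and its dimension is the rank of this form. We call $f$ \emph{regular} if $\dim\Omega_f$ is as large as possible. We shall often use the theorem of Duflo and Vergne: \emph{if $f$ is regular, then $\qt_f$ is abelian} \cite[1.11.7]{Dix}.

Let $G$ be the adjoint group of $\gt$, and let $B=HN$ be the Borel subgroup with Lie algebra $\bt$, where $H$ is a maximal torus. Fix root vectors $e_\alpha$, $\alpha\in\Phi$. We write $\alpha>\delta$ if $\alpha-\delta$ is a nonempty sum of positive roots. An ad-nilpotent ideal $\mt$ is spanned by the $e_\delta$, $\delta\in\Psi$, where $\Psi\subset\Phi^+$ is an upper set for this order. Put $M=\exp\mt$, and let $\{e_\delta^*\}$ be the dual basis of $\mt^*$. For $D\subset\Psi$ and $\xi\colon D\to\C^\times$, put
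\[
f_{D,\xi}=\sum\nolimits_{\gamma\in D}\xi(\gamma)e_\gamma^*\in\mt^*.
\]

Roots $\alpha$, $\gamma$ are \emph{strongly orthogonal} if $\alpha\pm\gamma\notin\Phi\cup\{0\}$. The Kostant cascade $\Bu$ consists of the highest root $\theta$ of an irreducible component of $\Phi$ together with the Kostant cascade of $\Phi\cap\theta^\perp$. The form $\sum_{\beta\in\Bu}e_\beta^*$ has a dense $B$-orbit in $\nt^*$ \cite{Kos}.

We call $\gamma\in\Psi$ \emph{central} if $e_\gamma$ is central in $\mt$, that is, $\gamma+\delta\notin\Phi$ for all $\delta\in\Psi$. The central roots form an upper set, since the center of $\mt$ is an ideal of $\bt$.

The following notation is used whenever a central root $\gamma$ has been chosen. Grade $\gt=\bigoplus\gt_i$ and $\mt=\bigoplus\mt_i$ by $\deg\alpha=2(\alpha,\gamma)/(\gamma,\gamma)$. The roots strongly orthogonal to $\gamma$ form a closed subsystem $\Phi'$, because they are the roots of the centralizer of $e_{\pm\gamma}$. Let $\gt'$ be the corresponding semisimple subalgebra and $N'=\exp(\nt\cap\gt')$. Then
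\begin{equation}\label{eq:deg}
\deg\delta\ge0\ \text{ for all }\delta\in\Psi,\quad\text{with equality if and only if }\delta\in\Phi'.
\end{equation}
Indeed, $\delta+\gamma$ is a root if $\deg\delta<0$, and the reflection in $\gamma$ interchanges $\delta\pm\gamma$ if $\deg\delta=0$. Therefore
\[
\mt=\mt'\ltimes\kt,\qquad\mt'=\mt_0=\mt\cap\gt',\qquad\kt=\bigoplus\nolimits_{i>0}\mt_i.
\]
Here $\mt'$ is an ad-nilpotent ideal of $\bt\cap\gt'$, with root set $\Psi'=\Psi\cap\gamma^\perp$ and group $M'$. We extend forms on $\mt'$ by zero on $\kt$. This embedding $\mt'^*\subset\mt^*$ is $N'$-equivariant, and $N'$ fixes $e_\gamma^*$.

For any $\alpha\in\Psi$ put $\Su(\alpha)=\{\delta\in\Psi\mid\alpha-\delta\in\Psi\}$. By \eqref{eq:deg}, all roots in $\Su(\gamma)$ have degree $1$. Their root vectors span a subspace $\st\subset\mt_1$.

\begin{lemma}\label{lem:rank}
Let $\gamma$ be central and $f=te_\gamma^*+f'$, where $t\ne0$ and $f'\in\mt'^*$. Then
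\[
\mt_f=\mt'_{f'}\oplus\langle e_\delta\mid\delta\in\Psi\setminus\Su(\gamma),\ \deg\delta>0\rangle,\qquad
\dim\Omega_f=|\Su(\gamma)|+\dim\Omega_{f'}.
\]
In particular, if $f$ is regular in $\mt^*$, then $f'$ is regular in $\mt'^*$.
\end{lemma}

\begin{proof}
By strong orthogonality $f([\mt',\kt])=0$. On $\kt$ the form $f([\cdot,\cdot])$ pairs $e_\delta$ with $e_{\gamma-\delta}$ for $\delta\in\Su(\gamma)$, and vanishes on all other pairs of root vectors. This gives both formulas. The last claim follows by varying $f'$.
\end{proof}

\begin{definition}
A subset $D\subset\Psi$ is a \emph{cascade} in $\Psi$ if it is empty, or contains a central root $\gamma$ such that $D\setminus\{\gamma\}$ is a cascade in $\Psi'$. Put $d(D)=\sum_{\alpha\in D}|\Su(\alpha)|$. A cascade is \emph{regular} if $d(D)=d(\Bu\cap\Psi)$.
\end{definition}

This agrees with the definition in the introduction. By \eqref{eq:deg}, the roots of a cascade are pairwise strongly orthogonal.

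\begin{lemma}\label{lem:dim}
If $D$ is a cascade in $\Psi$, then the $M$-orbit of $f_{D,\xi}$ has dimension $d(D)$. The form $f_{D,\xi}$ is regular if and only if $D$ is regular.
\end{lemma}

\begin{proof}
For $\alpha\in\Psi'$ the set $\Su(\alpha)$ is the same in $\Psi$ and in $\Psi'$, by \eqref{eq:deg}. So the first claim follows from Lemma~\ref{lem:rank} by induction. A nonempty $\Psi$ contains the highest root of some component, and this root is central. Hence, again by induction, $\Bu\cap\Psi$ is a cascade. The restriction map $\nt^*\to\mt^*$ is surjective and $B$-equivariant, so the forms $f_{\Bu\cap\Psi,\xi}$ lie in a dense $B$-orbit. Since $B$ acts on $\mt$ by automorphisms, these forms are regular.
\end{proof}

\begin{example}\label{ex:casc}
i) If $\mt=\nt$, the cascades are the upper subsets of $\Bu$, and $\Su(\beta)$ is empty exactly for $\beta\in\Delta$. The regular cascades are the sets $D$ with $\Bu\setminus\Delta\subset D\subset\Bu$.

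ii) If $\mt$ is abelian, the regular cascades are all the orthogonal subsets of $\Psi$.

iii) Let $\Phi=A_4$, write $ij$ for $\epsilon_i-\epsilon_j$, and let $\Psi=\Phi^+\setminus\{12,23\}$. The central roots are $15$ and $25$, and $d(\Bu\cap\Psi)=4$. The regular cascades are $\{15\}$, $\{15,24\}$, $\{15,34\}$ and $\{25,14\}$. The last one is disjoint from $\Bu$.
\end{example}

\section{Centrally generated ideals}\label{sec:cent}

In this section $\qt$ is any nilpotent Lie algebra and $U=U(\qt)$. We regard $Y(\qt)=S(\qt)^Q$ as an algebra of functions on $\qt^*$; it is not assumed to be finitely generated. We use the following facts from \cite[Chapters 3, 4, 6]{Dix}, valid over any algebraically closed field of characteristic zero.
\begin{itemize}
\item $J(f)$ is the annihilator of the module induced from the character $f|_\pt$ of any polarization $\pt$ at $f$. The map $f\mapsto J(f)$ induces a homeomorphism $\qt^*/Q\to\Prim U$.
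\item $U/J(f)$ is a Weyl algebra $\Au_s$, hence a simple noetherian domain. Every prime ideal of $U$ is an intersection of primitive ideals.
\item Symmetrization is an isomorphism $\sigma\colon Y(\qt)\to Z(\qt)$, and $\sigma(F)-F(f)\in J(f)$ for all $F\in Y(\qt)$.
\end{itemize}

\begin{definition}
A form $f\in\qt^*$ is \emph{separated} if every form at which all $F\in Y(\qt)$ take the same values as at $f$ belongs to $\Omega_f$.
\end{definition}

Equivalently, no primitive ideal other than $J(f)$ has the same intersection with $Z(\qt)$.

\begin{lemma}\label{lem:reg}
A separated form is regular.
\end{lemma}

\begin{proof}
Since $S(\qt)$ is noetherian, the orbit of such a form is a fibre of a map $\qt^*\to\C^k$ given by finitely many invariants. Its dimension is at least that of a generic fibre, and a generic fibre contains a regular orbit.
\end{proof}

We need generators of $J(f)$ that behave as coordinates transversal to the orbit. Triangular systems of generators go back to Godfrey \cite{God} and Pedersen \cite{Ped}; we prove the version used here.

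\begin{lemma}\label{lem:gen}
Let $f\in\qt^*$ and $r=\dim\qt_f$. There are $u_1,\dots,u_r\in U$ and $g_1,\dots,g_r\in\qt^*$ such that
\begin{enumerate}
\item $J(f)=Uu_1+\dots+Uu_r$;
\item the restrictions of $g_1,\dots,g_r$ form a basis of $\qt_f^*$;
\item $u_i-t_i\in J\bigl(f+\sum_{j\ge i}t_jg_j\bigr)$ for all $i$ and all $t_i,\dots,t_r\in\C$.
\end{enumerate}
\end{lemma}

\begin{proof}
We may assume $\qt\ne0$. Let $z$ be any nonzero central element of $\qt$, scaled so that $f(z)\in\{0,1\}$. We prove the lemma by induction on $\dim\qt$, with the additional requirements $u_1=z-f(z)$ and $g_j(z)=\delta_{1j}$. These imply (iii) for $i=1$, so only the data with indices at least $2$ have to be found.

If $f(z)=0$, lift them from $\qt/\C z$. Suppose that $f(z)=1$ and the center is larger than $\C z$. Choose a central $x\ne0$ with $f(x)=0$, put $u_2=x$, and choose $g_2$ with $g_2(x)=1$, $g_2(z)=0$. The remaining data are lifted from the pair $(\qt/\C x,z)$.

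It remains to treat the case where $f(z)=1$ and the center is $\C z\ne\qt$. Choose $x,y\in\qt$ with $[\qt,y]=\C z$, $[x,y]=z$ and $f(y)=0$. The centralizer $\qt_0$ of $y$ is an ideal, and $\qt=\C x\oplus\qt_0$. Put $\bar\qt=\qt_0/\C y$. The formula
\[
\varphi(u)=\sum\nolimits_{k\ge0}\frac{(-y)^k}{k!}(\ad x)^ku,\qquad u\in U(\qt_0),
\]
defines a homomorphism $\varphi\colon U(\bar\qt)/(z-1)\to U/(z-1)$ whose image commutes with $x$ and $y$. It gives an isomorphism $\Au_1\otimes U(\bar\qt)/(z-1)\cong U/(z-1)$, where $\Au_1$ is generated by $x$ and $y$ \cite[4.7.8]{Dix}.

Let $\lambda\in\qt^*$ satisfy $\lambda(z)=1$ and $\lambda(y)=0$, and let $\bar\lambda$ be the induced form on $\bar\qt$. The projection identifies $\qt_\lambda$ with $\bar\qt_{\bar\lambda}$, and the preimage of a polarization at $\bar\lambda$ is a polarization at $\lambda$. The corresponding induced modules are related by $V=\bigoplus_kx^k\bar V$. Since $y\bar V=0$, the element $\varphi(u)$ acts on $\bar V$ as $u$ does. Thus $\varphi(J(\bar\lambda))$ annihilates $V$, and by maximality
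\[
J(\lambda)/(z-1)=\Au_1\otimes\varphi(J(\bar\lambda)).
\]
Take the data $\bar u_i$, $\bar g_i$ for $(\bar\qt,z,\bar f)$. For $i\ge2$, let $u_i$ be a lift of $\varphi(\bar u_i)$, and let $g_i$ be an extension to $\qt$ of $\bar g_i$, viewed as a form on $\qt_0$. These $g_i$ vanish on $y$ and $z$, so (i)--(iii) follow.
\end{proof}

For $F\in Y(\qt)$ the differential $d_fF\in\qt$ lies in $\qt_f$, because $F$ is constant on $\Omega_f$.

\begin{theorem}\label{th:crit}
Let $\qt$ be a nilpotent Lie algebra. The following conditions on $f\in\qt^*$ are equivalent:
\begin{enumerate}
\item $J(f)$ is centrally generated;
\item $f$ is separated, and the differentials $d_fF$, $F\in Y(\qt)$, span $\qt_f$;
\item the ideal of $\Omega_f$ in $S(\qt)$ is generated by the elements $F-F(f)$, $F\in Y(\qt)$.
\end{enumerate}
\end{theorem}

\begin{proof}
Consider the scheme defined by the elements $F-F(f)$. Condition (ii) says that its support is $\Omega_f$ and that it is smooth at $f$. By homogeneity this is equivalent to (iii). Now put $J=J(f)$, and let $I\subset J$ be the ideal generated by the elements $\sigma(F)-F(f)$. Condition (i) means that $I=J$.

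$\mathrm{(i)}\Longrightarrow\mathrm{(ii)}$. If the invariants take the same values at $\lambda$ and $f$, then $J(\lambda)\supset I=J$, so $\lambda\in\Omega_f$. Suppose that the differentials do not span $\qt_f$. In the notation of Lemma~\ref{lem:gen}, they are then all annihilated by some $g=g_i+\sum_{j>i}t_jg_j$. Thus $F(f+tg)-F(f)\in t^2\C[t]$ for all $F\in Y(\qt)$. Write $u_i=\sum_ka_k(\sigma(F_k)-F_k(f))$, and define $a(t)\in U[t]$ by
\[
t^2a(t)=\sum\nolimits_ka_k\bigl(F_k(f+tg)-F_k(f)\bigr).
\]
For $c\in\C$ we have $c\equiv u_i\equiv c^2a(c)$ modulo $J(f+cg)$. Hence $1-ca(c)\in J(f+cg)$ for $c\ne0$. The set of $c$ satisfying this inclusion is Zariski closed, by continuity of the Dixmier map for the Lie algebra $\qt\oplus\C t$, whose enveloping algebra is $U[t]$. Taking $c=0$ gives $1\in J$, a contradiction.

$\mathrm{(ii)}\Longrightarrow\mathrm{(i)}$. Since $f$ is separated, $J$ is the only prime ideal containing $I$. So $I$ contains a power of $J$, and it suffices to prove that $J=I+J^2$.

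We first construct, for each $g\in\qt^*$, a module that detects derivatives along $g$. Let $R$ be the local ring $\C[t]_{(t)}$. Choose a polarization of $\qt\otimes\C(t)$ at $f+tg$, and let $\pt_R$ be its intersection with $\qt\otimes R$. This is a subalgebra and an $R$-direct summand. The form $f$ is regular by Lemma~\ref{lem:reg}, so $f([\cdot,\cdot])$ and $(f+tg)([\cdot,\cdot])$ have equal rank. Therefore $\pt_R/t\pt_R$ is a polarization at $f$.

Let $V$ be the $(U\otimes R)$-module induced from the character $f+tg$ of $\pt_R$. It is free over $R$. The element $\sigma(F)$ acts on it as $F(f+tg)$, as one sees over an algebraic closure of $\C(t)$. Also $JV\subset tV$. Thus $V_g=V/t^2V$ is annihilated by $J^2$, and $\sigma(F)-F(f)$ acts on $V_g$ as $g(d_fF)\,t$.

Choose $F_1,\dots,F_r\in Y(\qt)$ vanishing at $f$ whose differentials form a basis of $\qt_f$. Put
\[
I_j=J^2+U\sigma(F_1)+\dots+U\sigma(F_j),\qquad0\le j\le r.
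\]
If $g(d_fF_i)=\delta_{ij}$ for all $i$, then $V_g$ is annihilated by $I_{j-1}$ but not by $I_j$. Hence $I_{j-1}\ne I_j$.

Let $A=U/J$. In any $A$-bimodule, a nonzero element commuting with $A$ generates a copy of $A$, because $A$ is simple. So $I_j/I_{j-1}\cong A$ for $1\le j\le r$. If $J\ne I_r$, then $J/I_r$ also contains such an element, by Engel's theorem applied to the locally finite adjoint action of $\qt$. The left $A$-module $J/J^2$ would then have rank at least $r+1$. But it has $r$ generators by Lemma~\ref{lem:gen}. Thus $J=I_r\subset I+J^2$.
\end{proof}

\begin{example}\label{ex:open}
Let $\qt$ have basis $a,b,x,y,u,z,v,w,c$ and nonzero brackets
\[
[a,x]=u,\quad[a,y]=z,\quad[a,v]=w,\qquad[b,x]=y,\quad[b,u]=z,\quad[b,v]=c.
\]
The elements $z$, $w$, $c$, $F_1=xz-uy$ and $F_2=uc+wy-zv$ are invariant. Where $z\ne0$, their common level sets are four-dimensional affine spaces and are single orbits. So $Y(\qt)\subset\C[z^{\pm1},w,c,F_1,F_2]$. Since $w,c,F_1,F_2$ are algebraically independent modulo $z$, we get $Y(\qt)=\C[z,w,c,F_1,F_2]$.

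At a point with $z=w=0$ and $uc\ne0$, the five differentials are independent, and the level set is again a four-dimensional affine space and a single orbit. The corresponding ideal is centrally generated. Such a point is a limit of points with $z=0$, $wc\ne0$ and $uc\ne wy$. These are not separated: the substitution $(u,y)\mapsto(wy/c,uc/w)$ preserves the invariants but changes $u$, which is constant on each orbit in $\{z=0\}$. Hence the set of centrally generated primitive ideals of $U(\qt)$ is not open.
\end{example}

\section{Distinct and separated coadjoint orbits}\label{sec:sep}

We return to an ad-nilpotent ideal $\mt$. The following standard fact will be used twice.

\begin{lemma}\label{lem:fix}
Let a semidirect product $Q\rtimes\Gamma$ act on a variety, where $Q$ is unipotent and $\Gamma$ is diagonalizable. If $\Omega$ is a $\Gamma$-stable $Q$-orbit, then the fixed point set $\Omega^\Gamma$ is nonempty and is a single $Q^\Gamma$-orbit.
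\end{lemma}

\begin{proof}
In characteristic zero, Levi subgroups of a linear algebraic group exist and are conjugate under its unipotent radical \cite{Mos}. The stabilizer of $\lambda\in\Omega$ maps onto $\Gamma$ with kernel $Q_\lambda$. Its Levi subgroups are therefore $Q$-conjugate to $\Gamma$, which gives a fixed point. If $\lambda$ and $g\lambda$ are both fixed, where $g\in Q$, then $\Gamma$ and $g^{-1}\Gamma g$ are Levi subgroups of this stabilizer. Hence $gs$ normalizes $\Gamma$ for some $s\in Q_\lambda$. It follows that $gs\in Q^\Gamma$, and $g\lambda=gs\lambda$.
\end{proof}

For $\mt=\nt$, statements like the next one were obtained by other methods for various types and subsets, see \cite[Section 4]{IS} and \cite{ISur}.

\begin{proposition}\label{prop:dist}
Let $D$ and $E$ be strongly orthogonal subsets of $\Psi$. If $f_{D,\xi}$ and $f_{E,\eta}$ are $B$-conjugate, then $D=E$. If they are $N$-conjugate, then also $\xi=\eta$.
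\end{proposition}

\begin{proof}
First, $\Z D\cap\Phi=\pm D$. Indeed, suppose that a root is an integral combination involving at least two roots of $D$. All of them lie in one component. Comparing lengths, we see that the root is $\pm\gamma\pm\gamma'$ with $\gamma,\gamma'\in D$ short, contrary to strong orthogonality.

Let $\Gamma_D\subset H$ be the intersection of the kernels of the roots in $D$. The characters trivial on $\Gamma_D$ form the lattice $\Z D$. Hence $N^{\Gamma_D}$ is generated by the root subgroups of the roots in $D$, and so it fixes $f_{D,\xi}$. By Lemma~\ref{lem:fix}, $f_{D,\xi}$ is the only $\Gamma_D$-fixed point in its $N$-orbit. Thus, for a fixed $D$, different maps $\xi$ give different $N$-orbits.

It follows that $\Gamma_D$ is the stabilizer in $H$ of the set $Nf_{D,\xi}$. Since $H$ is abelian, all $N$-orbits in one $B$-orbit have the same stabilizer. So $B$-conjugacy implies $\Gamma_D=\Gamma_E$, whence $\Z D=\Z E$ and $D=E$.
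\end{proof}

\begin{lemma}\label{lem:clean}
Let $f\in\mt^*$, and let $\gamma$ be a central root such that $t=f(e_\gamma)\ne0$ and $f(e_\alpha)=0$ for all $\alpha>\gamma$. Then $f$ is $N$-conjugate to $te_\gamma^*+f'$ with $f'\in\mt'^*$. Such a root $\gamma$ exists whenever $f$ is nonzero on the center of $\mt$.
\end{lemma}

\begin{proof}
The last claim holds because the central roots form an upper set. The hypotheses on $f$ and the value $t$ are preserved by $N$. Every root of positive degree is comparable with $\gamma$, since its difference with $\gamma$ is a root or zero.

Among the roots $\delta\in\Psi\setminus\{\gamma\}$ of positive degree with $f(e_\delta)\ne0$, choose one of maximal height. Then $\nu=\gamma-\delta\in\Phi^+$. We have $\deg\nu\ge0$. Otherwise $\deg\delta=3$, so $\gamma+\nu$ and $2\gamma+\nu$ are roots, and $\gamma+\nu\in\Psi$ contradicts the centrality of $\gamma$.

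Let $\alpha\in\Psi$ have positive degree and $\hgt\alpha\ge\hgt\delta$. A root $\alpha+j\nu$ with $j\ge1$ has positive degree and height at least $\hgt\gamma$. So it is greater than $\gamma$, unless $\alpha=\delta$ and $j=1$. Consequently a suitable $\exp(ce_\nu)$ makes $f(e_\delta)$ zero and leaves all the other values $f(e_\alpha)$ of this kind unchanged. Repeating this step proves the lemma.
\end{proof}

The next lemma takes the place of the case-by-case analysis in \cite{IS}.

\begin{lemma}\label{lem:sign}
A nonzero separated form $f\in\mt^*$ is nonzero on the center of $\mt$.
\end{lemma}

\begin{proof}
Suppose that $f$ vanishes on the center. Then $[\mt,\mt]$ is a nonzero ideal of $\bt$, so it contains $e_\theta$ for the highest root $\theta$ of some component. Use the notation of Section~\ref{sec:casc} for $\gamma=\theta$. We have $\kt=\mt_1\oplus\C e_\theta$ and $\st\ne0$. Write $\mt_1=\st\oplus\at$, where $\at$ is spanned by the remaining root vectors.

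We claim that $\at$ is central in $\mt$. Let $e_\delta\in\at$, and suppose that $\alpha+\delta$ is a root for some $\alpha\in\Psi$. Since $\theta-\delta\notin\Psi$, we must have $\deg\alpha=0$. Then $\theta-\alpha-\delta$ is a root of degree $1$, hence positive. So the root $\theta-\delta$ is greater than $\alpha$ and lies in $\Psi$, a contradiction. In particular, $f(\at)=0$.

Let $\varepsilon\in H$ act on $\gt_i$ by $(-1)^i$. Consider $\lambda\in\mt^*$ with $\lambda(\at)=0$ and $\lambda(e_\theta)\ne0$. For $x\in\st$ and $y\in\mt_1$,
\[
(\exp(x)\lambda)(y)=\lambda(y)-\lambda([x,y]).
\]
The form $\lambda([\cdot,\cdot])$ is nondegenerate on $\st$, so some $\exp(x)\lambda$ vanishes on $\mt_1$. This point is fixed by $\varepsilon$, whence $\varepsilon\Omega_\lambda=\Omega_\lambda$. Therefore $F(\varepsilon\lambda)=F(\lambda)$ for all $F\in Y(\mt)$. By density this equality holds for all $\lambda$ vanishing on $\at$, and in particular for $f$.

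Since $f$ is separated, $\varepsilon\Omega_f=\Omega_f$. By Lemma~\ref{lem:fix}, $\Omega_f$ contains an $\varepsilon$-fixed form $f_1$. It vanishes on $\mt_1$ and on the central element $e_\theta$, that is, on the ideal $\kt$. Hence $\mt_{f_1}$ contains the nonabelian algebra $\kt$. This is impossible, because $f_1$ is regular by Lemma~\ref{lem:reg}.
\end{proof}

\begin{lemma}\label{lem:inherit}
Let $\gamma$ be central, $t\ne0$ and $f'\in\mt'^*$. If $f=te_\gamma^*+f'$ is separated in $\mt^*$, then $f'$ is separated in $\mt'^*$.
\end{lemma}

\begin{proof}
Suppose that all elements of $Y(\mt')$ take the same values at $f''\in\mt'^*$ and at $f'$. For $F\in Y(\mt)$ the function $\lambda\mapsto F(te_\gamma^*+\lambda)$ belongs to $Y(\mt')$. Therefore $te_\gamma^*+f''\in\Omega_f$, so $te_\gamma^*+f''=g\exp(x)f$ for some $g\in M'$ and $x\in\kt$. Then $\exp(x)$ fixes $f|_\kt$, which gives $f([x,\kt])=0$. Also $f([x,\mt'])=0$. Thus $x\in\mt_f$ and $f''=gf'$.
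\end{proof}

\begin{proposition}\label{prop:nec}
Every separated form $f\in\mt^*$ is $N$-conjugate to some $f_{D,\xi}$, where $D$ is a regular cascade in $\Psi$.
\end{proposition}

\begin{proof}
We use induction on $|\Psi|$, for all $\gt$ at once. If $f=0$, take $D=\varnothing$. Otherwise Lemmas~\ref{lem:sign} and~\ref{lem:clean} allow us to assume that $f=te_\gamma^*+f'$; note that automorphisms of $\mt$ preserve separatedness. By Lemma~\ref{lem:inherit} and induction, $f'$ is $N'$-conjugate to a form attached to a cascade $D'$ in $\Psi'$. Since $N'$ fixes $e_\gamma^*$, we can take $D=\{\gamma\}\cup D'$. In either case $D$ is regular by Lemmas~\ref{lem:reg} and~\ref{lem:dim}.
\end{proof}

\section{Split forms}\label{sec:split}

To prove the converse by induction, we use a property stronger than those in Theorem~\ref{th:crit}.

\begin{definition}
Let $\qt$ be nilpotent. A form $f\in\qt^*$ is \emph{split} if there are $p\in Y(\qt)$ with $p(f)\ne0$, a smooth affine variety $X$, and an isomorphism
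\[
W=\{\lambda\in\qt^*\mid p(\lambda)\ne0\}\cong\C^{2s}\times X
\]
under which the orbits in $W$ are the sets $\C^{2s}\times\{x\}$.
\end{definition}

In this situation $Y(\qt)[p^{-1}]=\C[X]$. Hence every form in $W$ satisfies condition (ii) of Theorem~\ref{th:crit}.

\begin{lemma}\label{lem:semi}
Let $\qt=\qt'\ltimes V$ be nilpotent, where $V$ is an abelian ideal. Let $f'\in\qt'^*$ be split, and let $\lambda\in V^*$ be fixed by $Q'=\exp\qt'$. If $(f',\lambda)\in\qt^*$ is regular, then it is split.
\end{lemma}

\begin{proof}
Take $p$ and $W\cong\C^{2s}\times X$ for $f'$. The ideal $V$ stabilizes $(f',\lambda)$, so this form has an orbit of dimension $2s$. By regularity, all $Q$-orbits have dimension at most $2s$.

The group $Q'$ acts diagonally on $\qt^*=\qt'^*\times V^*$. For $w\in W$ and $v\in V^*$, the orbit $Q'(w,v)$ projects onto the orbit $Q'w$ of dimension $2s$. Orbits of unipotent groups are closed and irreducible, and their stabilizers are connected. Comparing dimensions gives $Q(w,v)=Q'(w,v)$ and $Q'_{(w,v)}=Q'_w$. The first equality shows that $p\in Y(\qt)$. The second shows that $Q'_w$ acts trivially on $V^*$.

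Identify $X$ with $\{0\}\times X\subset W$. The map $Q'\times X\to\mathrm{GL}(V^*)$ sending $(g,x)$ to the action of $g$ is now constant on the fibres of the surjective morphism $Q'\times X\to W$, $(g,x)\mapsto gx$. Since $W$ is normal and the characteristic is zero, it descends to a morphism $c\colon W\to\mathrm{GL}(V^*)$. The automorphism $(w,v)\mapsto(w,c(w)^{-1}v)$ of $W\times V^*$ carries the orbits to the sets $\C^{2s}\times\{(x,v)\}$.
\end{proof}

\begin{lemma}\label{lem:coiso}
Let $\gamma$ be a central root of $\Psi$ with $\Su(\gamma)\ne\varnothing$.
\begin{enumerate}
\item If $\gamma=\rho+\rho'$ with $\rho,\rho'\in\Phi$, then $\rho\in\Psi$ or $\rho'\in\Psi$.
\item We have $\gt_i=0$ for $i>2$, $\mt_2=\gt_2$, and $\dim\gt_1=2\dim\mt_1-\dim\st$.
\end{enumerate}
\end{lemma}

\begin{proof}
i) Write $\gamma=\delta+\delta'$ with $\delta,\delta'\in\Psi$. Then $[e_{-\rho},[e_\delta,e_{\delta'}]]\ne0$. By the Jacobi identity we may assume that $\delta-\rho\in\Phi\cup\{0\}$. So either $\rho\ge\delta$, or $\rho'=\delta'+(\delta-\rho)>\delta'$.

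ii) Degree $3$ occurs only when $\gamma$ is a short root in a component $G_2$. There the sum of $\gamma$ and any root of degree $1$ is a root, which is impossible for a root in $\Su(\gamma)$. If $\rho\ne\gamma$ has degree $2$, then $\gamma-\rho$ is a root of degree $0$ outside $\Phi'$. It is not in $\Psi$ by \eqref{eq:deg}, so $\rho\in\Psi$ by (i). Finally, the roots of degree $1$ fall into pairs $\{\rho,\gamma-\rho\}$. Each pair meets $\Psi$, and those contained in $\Psi$ make up $\Su(\gamma)$. This gives the dimension formula.
\end{proof}

\begin{proposition}\label{prop:step}
Let $\gamma$ be central, $t\ne0$, and let $f'\in\mt'^*$ be split. If $f=te_\gamma^*+f'$ is regular in $\mt^*$, then $f$ is split.
\end{proposition}

\begin{proof}
The stabilizer $\mt_f$ is abelian. If $\Su(\gamma)=\varnothing$, then $\kt\subset\mt_f$ by Lemma~\ref{lem:rank}, and Lemma~\ref{lem:semi} applies to $\mt'\ltimes\kt$. From now on $\Su(\gamma)\ne\varnothing$, so that $\mt=\mt'\oplus\mt_1\oplus\gt_2$ by Lemma~\ref{lem:coiso}.

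\emph{Step 1: $\gt_2$ is central in the Lie algebra $\mt+\gt_1$.} Let $\gt''$ be a simple ideal of $\gt'$ with $\gt''\cap\mt'\ne0$. Its highest root vector is central in $\mt'$, so it lies in $\mt_f$. Since also $\gt_2\subset\mt_f$, this vector annihilates $\gt_2$. The annihilator of the $\gt'$-module $\gt_2$ is an ideal of $\gt'$, so it contains $\gt''$. Hence $[\mt',\gt_2]=0$. The other brackets with $\gt_2$ vanish by degree.

\emph{Step 2: a coisotropic submodule.} Let $p\in S(\gt_2)\subset Y(\mt)$ be the product of the determinants of the $\gt_2$-valued form $[\cdot,\cdot]$ on $\gt_1$ and on $\st$. Then $p(f)\ne0$. Put
\[
R=S(\gt_2)[p^{-1}],\qquad E=R\otimes\gt_1,\qquad C=R\otimes\mt_1,\qquad E_0=R\otimes\st.
\]
The bracket makes $E$ a symplectic $R$-module with $E=E_0\oplus E_0^\perp$. Thus $C=E_0\oplus A$, where $A=C\cap E_0^\perp$.

For $\zeta\in\gt_2^*$, consider the form on $\mt$ equal to $f'$ on $\mt'$, to zero on $\mt_1$, and to $\zeta$ on $\gt_2$. Its orbit has dimension $\dim\Omega_{f'}$ plus the rank of $\zeta([\cdot,\cdot])$ on $\mt_1$. Since $f$ is regular, that rank is at most $\dim\st$. So the form on $A$ vanishes at every point where $p\ne0$, and $A$ is isotropic. By Lemma~\ref{lem:coiso}, the direct summand $A$ has half the rank of $E_0^\perp$. It is therefore Lagrangian in $E_0^\perp$, and $A=C^\perp$. Choose a Lagrangian complement $A^-$ to $A$ in $E_0^\perp$.

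By Step 1, $\mt'$ acts on $E$ by elements of $\mathfrak{sp}_R(E)$. It preserves $C$, and hence $A$. The symplectic pairing gives an isomorphism of $\mt'$-modules over $R$:
\begin{equation}\label{eq:A}
A\cong\operatorname{Hom}_R(E/C,R)=R\otimes(\gt_1/\mt_1)^*.
\end{equation}

\emph{Step 3: separation of variables.} We work in the Poisson algebra $S(\mt+\gt_1)[p^{-1}]$. The Poisson bracket identifies $S_R^2(E)$ with $\mathfrak{sp}_R(E)$. So there is a Lie homomorphism $\mu\colon\mt'\to S_R^2(E)$ such that $x-\mu(x)$ commutes with $E$ for every $x\in\mt'$. It follows that $x\mapsto x-\mu(x)$ is also a Lie homomorphism.

The stabilizer of $A$ in $S_R^2(E)$ is the direct sum of the subalgebra $AA^-\cong\mathfrak{gl}_R(A)$ and the ideal $S_R^2(C)$, which annihilates $A$. Write $\mu=\mu_1+\mu_2$, with $\mu_1(x)\in S_R^2(C)$ and $\mu_2(x)\in AA^-$. Then $\mu_2$ is a Lie homomorphism. Put
\[
\widetilde x=x-\mu_1(x)=(x-\mu(x))+\mu_2(x).
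\]
The first expression shows that $\widetilde x\in S(\mt)[p^{-1}]$ and that $\{\widetilde x,a\}=\{x,a\}$ for $a\in A$. The second shows that $x\mapsto\widetilde x$ is a Lie homomorphism whose image commutes with $E_0$.

Let $V=(\gt_1/\mt_1)^*\oplus\gt_2$, regarded as an abelian Lie algebra, and let $\qt=\mt'\ltimes V$. The change of variables $x\mapsto\widetilde x$ is triangular. Together with \eqref{eq:A} it gives a Poisson isomorphism
\[
S(\mt)[p^{-1}]\cong S_R(E_0)\otimes_RS(\qt)[p^{-1}],
\]
where the two factors commute.

\emph{Step 4: conclusion.} We have identified $\{p\ne0\}\subset\mt^*$ with $\st^*\times W'$, where $W'=\{p\ne0\}\subset\qt^*$. The Poisson tensor is block diagonal, and its block on $\st$ is invertible everywhere. Hence the symplectic leaves, that is, the $M$-orbits, are the products of $\st^*$ with the coadjoint orbits in $W'$.

Since $f$ vanishes on $\mt_1$, it corresponds to $(0,(f',\lambda))$, where $\lambda$ equals $te_\gamma^*$ on $\gt_2$ and vanishes on the other summand of $V$. The form $\lambda$ is $M'$-fixed, and $(f',\lambda)$ is regular in $\qt^*$ because $f$ is regular. By Lemma~\ref{lem:semi} it is split, say by means of $p'\in Y(\qt)$. The element $p'$ is Poisson central in $S(\mt)[p^{-1}]$, so $p^kp'\in Y(\mt)$ for some $k\geq0$. The invariant $p^{k+1}p'$ then shows that $f$ is split.
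\end{proof}

\begin{corollary}\label{cor:split}
If $D$ is a regular cascade in $\Psi$, then every form $f_{D,\xi}$ is split.
\end{corollary}

\begin{proof}
If $D$ is empty, then the zero form is regular, so $\mt$ is abelian and the claim is trivial. Otherwise write $f_{D,\xi}=te_\gamma^*+f'$, where $f'$ is attached to the cascade $D\setminus\{\gamma\}$ in $\Psi'$. This cascade is regular by Lemmas~\ref{lem:rank} and~\ref{lem:dim}. Apply induction and Proposition~\ref{prop:step}.
\end{proof}

\section{Proof of the main result}\label{sec:main}

The group $B$ acts on $U(\mt)$ by automorphisms, and the Dixmier map is $B$-equivariant.

\begin{theorem}\label{th:main}
Let $\mt$ be an ad-nilpotent ideal of a Borel subalgebra of a semisimple Lie algebra, with root set $\Psi$. For a primitive ideal $J\subset U(\mt)$ the following are equivalent:
\begin{enumerate}
\item $J$ is centrally generated;
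\item no other primitive ideal of $U(\mt)$ has the same intersection with $Z(\mt)$;
\item $J$ is $N$-conjugate to $J(f_{D,\xi})$ for a regular cascade $D$ in $\Psi$ and a map $\xi\colon D\to\C^\times$.
\end{enumerate}
The pair $(D,\xi)$ is uniquely determined by $J$. The centrally generated primitive ideals form an open subset of $\Prim U(\mt)$, and the $B$-orbits in this subset are in bijection with the regular cascades in $\Psi$.
\end{theorem}

\begin{proof}
Write $J=J(f)$. Condition (ii) says that $f$ is separated. So (i) implies (ii) by Theorem~\ref{th:crit}, and (ii) implies (iii) by Proposition~\ref{prop:nec}.

Assume (iii). Then $f$ is split, by Corollary~\ref{cor:split} and because automorphisms of $\mt$ preserve this property. Let $p$ be the corresponding invariant. By Theorem~\ref{th:crit}, every primitive ideal not containing $\sigma(p)$ is centrally generated. These ideals form an open neighbourhood of $J$, which proves both (i) and openness.

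The remaining claims follow from Proposition~\ref{prop:dist}, since $D$ is linearly independent and so $H$ acts transitively on the forms $f_{D,\xi}$ with $D$ fixed.
\end{proof}

Now let $\mt$ be the nilradical of the Lie algebra of a parabolic subgroup $P\supset B$, with Levi subgroup $L\supset H$. Let $\hgt_P\alpha$ be the sum of the coefficients of $\alpha$ at the simple roots lying in $\Psi$, and put
\[
\Bu_P=\{\beta\in\Bu\mid\hgt_P\beta\ge2\}.
\]
Recall that $[\mt,\mt]$ is spanned by the $e_\alpha$ with $\hgt_P\alpha\ge2$. Recall also that, for simple $\gt$ and $\mt\ne0$, the center of $\mt$ is an irreducible $L$-module containing the highest root vector.

The algebra $Y(\nt)$ has canonical generators $F_\beta$, $\beta\in\Bu$ \cite{Jos,Kos}. They satisfy
\begin{equation}\label{eq:F}
F_\beta\Bigl(\sum\nolimits_{\alpha\in\Bu}t_\alpha e_\alpha^*\Bigr)=t_\beta\prod\nolimits_{\alpha\in\Bu,\ \alpha>\beta}t_\alpha^{r_\beta(\alpha)}
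\end{equation}
with nonnegative integers $r_\beta(\alpha)$, see \cite[Remark 2.2 and Table 3]{IS}. Let $\beta\in\Psi$. By \eqref{eq:F} and Proposition~\ref{prop:dist}, the value of $F_\beta$ at a point of the dense $B$-orbit in $\nt^*$ depends only on the restriction of that point to $\mt$. Thus $F_\beta\in Y(\mt)$ and $\Delta_\beta=\sigma(F_\beta)\in Z(\mt)$, as is known from \cite{Jos,Pan2}.

\begin{corollary}\label{cor:par}
Let $\mt$ be a parabolic nilradical as above, and let $f\in\mt^*$. The following are equivalent:
\begin{enumerate}
\item $J(f)$ is centrally generated;
\item for each $\beta\in\Bu_P$, the $L$-module generated by $\Delta_\beta$ is not contained in $J(f)$;
\item $f$ is $P$-conjugate to a form $\sum_{\beta\in\Bu\cap\Psi}t_\beta e_\beta^*$ with $t_\beta\ne0$ for all $\beta\in\Bu_P$.
\end{enumerate}
\end{corollary}

\begin{proof}
Let $D$ be an upper subset of $\Bu\cap\Psi$. It is a cascade, and it is regular exactly when $D\supset\Bu_P$. Let $G_D$ be the connected semisimple subgroup whose roots are those orthogonal to $D$. The highest roots of its components are the maximal elements of $\Bu\setminus D$, and $\mt_D=\mt\cap\operatorname{Lie}G_D$ is a parabolic nilradical for $G_D$.

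Consider a form $f_{D,\xi}+f'$ with $f'\in\mt_D^*$. The group $P\cap G_D$ fixes $f_{D,\xi}$ and preserves $\mt_D^*$. If $f'(e_\beta)\ne0$ for a maximal $\beta\in(\Bu\cap\Psi)\setminus D$, then Lemma~\ref{lem:clean} gives an $N$-conjugate form of the same shape, with $D\cup\{\beta\}$ in place of $D$. If $f'$ is nonzero on the center of $\mt_D$, then by irreducibility an element of $L\cap G_D$ makes $f'(e_\beta)\ne0$ for some such $\beta$. We run this process starting from $D=\varnothing$.

$\mathrm{(i)}\Longrightarrow\mathrm{(iii)}$. By Lemma~\ref{lem:inherit}, $f'$ is separated at every stage. By Lemma~\ref{lem:sign}, the process continues until $f'=0$. The final form $f_{D,\xi}$ is regular, so $D\supset\Bu_P$.

$\mathrm{(iii)}\Longrightarrow\mathrm{(ii)}$. This follows from \eqref{eq:F}, because $P=LM$ and $\Bu_P$ is an upper subset of $\Bu$.

$\mathrm{(ii)}\Longrightarrow\mathrm{(i)}$. Since $L$ is an irreducible variety, we may replace $f$ by an $L$-conjugate such that $F_\beta(f)\ne0$ for all $\beta\in\Bu_P$. For a maximal $\beta\in(\Bu\cap\Psi)\setminus D$ we have
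\[
F_\beta(f_{D,\xi}+f')=f'(e_\beta)\prod\nolimits_{\alpha\in\Bu,\ \alpha>\beta}\xi(\alpha)^{r_\beta(\alpha)}.
\]
Indeed, both sides are $(N\cap G_D)$-invariant polynomials in $f'$. They agree on the forms supported on $\Bu$, and the orbits of these forms fill a dense subset of $\mt_D^*$. So the process reaches $D=\Bu_P$ using only $N$-conjugation. At that stage $\mt_D$ is abelian, and we can continue until $f'=0$. Thus $f$ is $P$-conjugate to a form attached to a regular cascade, and Theorem~\ref{th:main} applies.
\end{proof}

For $P=B$ we have $\Bu_P=\Bu\setminus\Delta$, and $L$ multiplies each $\Delta_\beta$ by a scalar. In this case Corollary~\ref{cor:par} is exactly the equivalence in \cite[Theorem 5.2]{IS}.

Regularity alone does not imply central generation. For $\mt=\nt$ in type $C_2$, the form $e_{\epsilon_1+\epsilon_2}^*$ is regular but vanishes on the center. This cannot happen in type $A$.

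\begin{corollary}\label{cor:A}
Let $\mt$ be an ad-nilpotent ideal of a Borel subalgebra of $\mathfrak{sl}_n$, and let $f\in\mt^*$. Then $J(f)$ is centrally generated if and only if $f$ is regular.
\end{corollary}

\begin{proof}
Necessity follows from Theorem~\ref{th:crit} and Lemma~\ref{lem:reg}. For sufficiency it is enough to show that a nonzero regular form is nonzero on the center. The induction of Proposition~\ref{prop:nec} then applies, with Lemma~\ref{lem:rank} in place of Lemma~\ref{lem:inherit}, since $\Phi'$ is again of type $A$.

Suppose that $f\ne0$ vanishes on the center, so that $\mt$ is nonabelian. Let $e_{ij}$ be the matrix units. Put $f_{ij}=f(e_{ij})$ if $e_{ij}\in\mt$, and $f_{ij}=0$ otherwise. Let $K$ be the set of all $k$ with $e_{1k},e_{kn}\in\mt$. As in the proof of Lemma~\ref{lem:sign}, $K$ is nonempty and $f_{1k}=f_{kn}=0$ for $k\notin K$. Put
\[
x=\sum\nolimits_{k\in K}(f_{kn}e_{1k}+f_{1k}e_{kn}).
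\]
For $e_{ij}\in\mt$ we have $[x,e_{ij}]=f_{in}e_{1j}-f_{1j}e_{in}$, so $x\in\mt_f$.

If some $f_{kn}$ is nonzero, take the least such $k$. Then $e_{kn}\in\mt_f$ and $[x,e_{kn}]=f_{kn}e_{1n}\ne0$. If some $f_{1k}$ is nonzero, take the greatest such $k$. Then $e_{1k}\in\mt_f$ and $[x,e_{1k}]\ne0$. If all these values vanish, then $e_{1k},e_{kn}\in\mt_f$ for every $k\in K$. In each case $\mt_f$ is nonabelian, so $f$ is not regular.
\end{proof}

\end{document}
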